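\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{The sine law for block band matrices with finitely many blocks:
a proof by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T.~Shcherbina proved by supersymmetry that the second correlation function of
Wegner's $W$-orbital model on a fixed periodic box has the GUE limit as
$W\to\infty$, at every energy $|\lambda_0|<\sqrt2$. We give a short
self-contained proof, valid for all $|\lambda_0|<2$. Gaussian integration by
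parts shows that every microscopic limit $s$ of the trace of the resolvent obeys
the loop equations. Through these equations the identity $(s^3)'=3s^2s'$ becomes
an ordinary differential equation for the two-point function, which reduces to
$h''+4h+4=0$.
\end{abstract}

\section{Introduction}

Fix a periodic box $\Lambda=[1,\ell]^d\cap\mathbb{Z}^d$ with $n=|\Lambda|$ sites
and put $N=nW$. Split $\{1,\dots,N\}$ into blocks of size $W$, one for each site,
and write $[a]\in\Lambda$ for the block containing $a$. Wegner's orbital model
\cite{We} is the centered Gaussian Hermitian $N\times N$ matrix $H$ with
\begin{equation}\label{H}
\E\{H_{ab}H_{b'a'}\}=\delta_{aa'}\delta_{bb'}J_{[a][b]},\qquad
J=S/W,\quad S=I+\alpha\Delta,\quad 0<\alpha<\frac1{4d}.
\end{equation}
Here $(\Delta x)_j=\sum_{j'\sim j}(x_{j'}-x_j)$. The matrix $S$ is symmetric,
with non-negative entries and unit row sums. Since $0\le-\Delta\le4d$ and
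$\Lambda$ is connected, its eigenvalues satisfy
\begin{equation}\label{spec}
1=\sigma_0>\sigma_1\ge\dots\ge\sigma_{n-1}>0.
\end{equation}
For $n=1$ the ensemble is the GUE. For larger $n$ it is a band matrix whose band
width is proportional to its size.

As $W\to\infty$, the eigenvalues $\lambda_1,\dots,\lambda_N$ of $H$ fill $[-2,2]$
with density $\rho(\lambda)=\sqrt{4-\lambda^2}/2\pi$. Their second correlation
function $R_2$ is defined by
\[
\E\Big\{\sum_{a\ne b}\varphi(\lambda_a,\lambda_b)\Big\}
=\int_{\R^2}\varphi(x,y)R_2(x,y)\,dx\,dy .
\]
The Wigner--Dyson conjecture predicts that on the scale of the eigenvalue spacing
$R_2$ has the same limit as for the GUE. For the ensemble (\ref{H}) and energies
$|\lambda_0|<\sqrt2$ this is the main theorem of T.~Shcherbina \cite{Sh}. Her proof
is a steepest descent analysis of a supersymmetric integral.

Much more is now known. Bourgade, Erd\H{o}s, Yau and Yin \cite{BEYY} treated bands
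of width comparable to $N$ by combining Dyson Brownian motion with quantum unique
ergodicity (QUE) of the eigenvectors. Far narrower one-dimensional bands were
reached by M.~and T.~Shcherbina \cite{SS} and by Yau and Yin \cite{YY}.

The closest work to ours is that of Bourgade and Huang \cite{BH}. They proved that
the microscopic loop equations characterize the $\mathrm{Sine}_\beta$ process for
rational $\beta$, and observed that QUE is the extra input needed to derive these
equations for a variance profile. Guionnet, Huang and Wang \cite{GHW} carried out
this plan for polynomials of Wigner matrices. They also refer to a companion
article on block Wigner matrices, which we have not seen. On this route one proves
local laws for one and two resolvents, deduces a weak QUE and the loop equations,
and then invokes the characterization theorem. The proof of that theorem is long.
It passes through sub-Gaussian concentration, averaged ratios of characteristic
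polynomials, and the solution of a Calogero--Moser--Sutherland system of partial
differential equations.

We take the general plan from \cite{BH,GHW}, but we do not use the
characterization theorem, or any other result of random matrix theory. Our main
point is that $R_2$ can be computed in about a page from the first three loop
equations. We also show that for the ensemble (\ref{H}) the required resolvent
estimates follow directly from integration by parts, with no bootstrap in the
spectral parameter and no exceptional events. The result is the following.

\begin{theorem}\label{thm:1}
Let $H$ be given by (\ref{H}) with $\Lambda$ fixed, and let $|\lambda_0|<2$.
Then, as $W\to\infty$,
\[
\frac1{(N\rho(\lambda_0))^{2}}\,
R_2\Big(\lambda_0+\frac{\xi_1}{N\rho(\lambda_0)},
\lambda_0+\frac{\xi_2}{N\rho(\lambda_0)}\Big)
\longrightarrow 1-\frac{\sin^2\pi(\xi_1-\xi_2)}{\pi^2(\xi_1-\xi_2)^2}
\]
weakly, that is, after integration against any continuous compactly supported
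function of $(\xi_1,\xi_2)$.
\end{theorem}

\noindent\textit{Remarks.}
\begin{enumerate}
\item The proof works for every fixed symmetric stochastic matrix $S$ that
satisfies (\ref{spec}). The condition $\alpha>0$, implicit in \cite{Sh}, is needed:
for $\alpha=0$ the matrix is a direct sum of independent GUE matrices.
\item Like \cite{Sh}, we identify $R_2$ only, whereas the theorem of \cite{BH}
identifies the whole point process.
\item The moment argument of Lemma~\ref{l:loc} adapts that of Bourgade, Mody and
Pain \cite{BMP} for $\beta$-ensembles. Obtaining QUE from a trace with two
resolvents, as in Lemma~\ref{l:que}, is an idea of \cite{CES}. That its expectation
on a mesoscopic scale is enough was used in \cite{YY,GHW}. The proof of
Theorem~\ref{thm:ode} is new as far as we know. Its first step is in the spirit of
the Mermin--Wagner argument, and its third-order equation is analogous to the
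level-three null vector equation of \cite{BPZ}. For differential equations derived
from explicit descriptions of $\mathrm{Sine}_\beta$, see \cite{QV} and the
references there.
\end{enumerate}

Section 2 restates Theorem~\ref{thm:1} in terms of resolvents and derives two exact
identities. Section 3 contains all the estimates on $H$. In Section 4 we pass to
the limit and solve the limiting equations. The routine inversion of the Poisson
transform is written out in the Appendix.

\subsection{Notation}
The positive constants $c,C$ may depend on $S$ and $\lambda_0$, and on whatever is
shown in a subscript, but never on $W$.
\begin{itemize}
\item $\C_\pm$ are the open half-planes, $|\cdot|$ is the Euclidean norm,
$\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm, and $\|X\|_p=(\E|X|^p)^{1/p}$ for
$1\le p<\infty$.
\item $P_j$ is the coordinate projection onto block $j$. A vector
$A\in\R^\Lambda$ is identified with the $N\times N$ matrix $\sum_jA_jP_j$.
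\item $A^{(0)}=(1,\dots,1),A^{(1)},\dots,A^{(n-1)}$ are real orthogonal
eigenvectors of $S$ of norm $\sqrt n$. Thus $\sum_jA^{(\nu)}_j=0$ for $\nu\ge1$, and
\begin{equation}\label{Sdec}
S_{jk}=\frac1n\sum_{\nu=0}^{n-1}\sigma_\nu A^{(\nu)}_jA^{(\nu)}_k .
\end{equation}
\item $m(z)=\int\rho(\lambda)(\lambda-z)^{-1}d\lambda$, so that $z+m=-1/m$. On the
half-disc
\[
\mathcal D=\{z\in\C_+:|z-\lambda_0|\le1-|\lambda_0|/2\}
\]
the function $m$ is Lipschitz and $c\le\Im m\le|m|\le1$. We have
$m(\lambda_0+i0)=-\lambda_0/2+i\kappa$, where
$\kappa=\pi\rho(\lambda_0)=\sqrt{1-\lambda_0^2/4}$.
\item $G(z)=(H-z)^{-1}$. The vectors $g(z),v(z),r(z)\in\C^\Lambda$ are given by
\begin{equation}\label{gvr}
g_j=W^{-1}\Tr P_jG,\qquad v_j=g_j-m,\qquad r_j=1+zg_j+g_j(Sg)_j .
\end{equation}
\item $DF[Y]$ is the derivative of a function $F(H)$ in the direction $Y$, extended
complex-linearly from Hermitian $Y$ to all $Y$. For example, $DG[Y]=-GYG$.
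\item $s[\zeta,\omega,\omega]=\partial_\omega\dfrac{s(\zeta)-s(\omega)}{\zeta-\omega}$
is the second divided difference of an analytic function $s$, defined at
$\zeta=\omega$ by continuity.
\end{itemize}

\section{Integration by parts}

Rescale the eigenvalues as $x_a=\kappa N(\lambda_a-\lambda_0)$. For
$\zeta\notin\R$ set
\begin{equation}\label{sN}
Q(\zeta)=\frac1{\kappa N}\,G\Big(\lambda_0+\frac\zeta{\kappa N}\Big),\qquad
s_N(\zeta)=\Tr Q(\zeta)+\frac{\lambda_0}{2\kappa}.
\end{equation}
The eigenvalues of $Q(\zeta)$ are $(x_a-\zeta)^{-1}$, so $\Im s_N$ is a Poisson
integral of the measure $\sum_a\delta_{x_a}$. As we check in the Appendix,
Theorem~\ref{thm:1} follows once we show that for all $\zeta,\omega\in\C_+$
\begin{equation}\label{goal}
\E\,\Im s_N(\zeta)\to1,\qquad
\E\{\Im s_N(\zeta)\,\Im s_N(\omega)\}\to
1+\Re\frac{e^{2i(\zeta-\bar\omega)}-1}{2(\zeta-\bar\omega)^2}.
\end{equation}

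The law of $H$ enters the proof only through Gaussian integration by parts:
\begin{equation}\label{ibp}
\E\{H_{ab}F\}=W^{-1}S_{[a][b]}\,\E\,DF[e_be_a^*].
\end{equation}
Here $e_a$ are the coordinate vectors. Throughout, $F$ is a polynomial in entries
of resolvents at non-real points, so $F$ and its derivatives are bounded.

\begin{proposition}\label{p:ibp}
Let $z,w\notin\R$ and $j\in\Lambda$. For every such $F$,
\begin{equation}\label{id1}
\E\{r_j(z)F\}=W^{-2}\sum_kS_{jk}\,\E\,DF[P_kG(z)P_j].
\end{equation}
If $A\in\R^\Lambda$ and $L_k=W^{-1}\Tr P_kG(z)AG(w)$, $k\in\Lambda$, then
\begin{equation}\label{id2}
\E\big\{\big(z+(Sg(z))_j\big)L_j+g_j(w)(SL)_j+A_jg_j(w)\big\}=0 .
\end{equation}
\end{proposition}
\begin{proof}
For a matrix $X$ whose entries are polynomials as above, (\ref{ibp}) gives
\[
W^{-1}\E\Tr P_jHX
=W^{-2}\sum_kS_{jk}\sum_{[a]=j,\ [b]=k}\E\,DX_{ba}[e_be_a^*].
\]
First take $X=G(z)F$. Since $HG=I+zG$, the left side is $\E\{(1+zg_j)F\}$. On the
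right, $DX_{ba}[e_be_a^*]=-G_{bb}G_{aa}F+DF[G_{ba}e_be_a^*]$. Summation gives
(\ref{id1}).

Next take $X=G(z)AG(w)$. The left side is $\E\{zL_j+A_jg_j(w)\}$, and
$DX_{ba}[e_be_a^*]=-G_{bb}(z)X_{aa}-X_{bb}G_{aa}(w)$. Summation gives (\ref{id2}).
\end{proof}

One inequality will bound the derivatives in (\ref{id1}). Let $\eta=\Im z>0$, and
let $X$ be a product of $q\ge2$ factors $G(z)$ or $G(\bar z)$, interlaced with
matrices of bounded operator norm. The operator norm of $G$ is at most $1/\eta$,
and $\|G\|_{\HS}^2=\Im\Tr G/\eta$. Estimating two of the resolvents in the
Hilbert--Schmidt norm, we get
\begin{equation}\label{ward}
W^{-1}|\Tr X|\le C_q\,|g(z)|\,\eta^{1-q}.
\end{equation}

\section{Preliminary results}

The first lemma is deterministic. It says that the equation $r=0$ is stable on all
of $\C_+^\Lambda$, and not only near its solution. This is why no bootstrap is
needed. Note that $z+m=-1/m$ and (\ref{gvr}) give
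\begin{equation}\label{lin}
r_j=-v_j/m+g_j(Sv)_j .
\end{equation}

\begin{lemma}\label{l:stab}
Let $z\in\mathcal D$, let $g\in\C_+^\Lambda$ be arbitrary, and define $v,r$ from $g$
as in (\ref{gvr}). Then
\[
|g|^2\le C(1+|r|),\qquad |v|+|v|^2\le C|r| .
\]
\end{lemma}
\begin{proof}
Multiply the definition of $r_j$ by $\bar g_j/g_j$ and sum over $j$. Since $S$ is
positive definite,
\[
c|g|^2\le\sum_j\bar g_j(Sg)_j
=\sum_j\Big((r_j-1)\frac{\bar g_j}{g_j}-z\bar g_j\Big)\le C(1+|r|+|g|).
\]
This proves the first inequality, and also the second one when $|r|\ge1/2$.

Let $|r|<1/2$. Then $|g|\le C$. Also $|g_j|\ge c$, because
$|g_j|\,|z+(Sg)_j|=|1-r_j|\ge1/2$. Multiply (\ref{lin}) by $m\bar v_j/g_j$, sum,
and take imaginary parts:
\[
\Im\sum_j\frac{m\bar v_jr_j}{g_j}
=\sum_j|v_j|^2\,\Im\Big(-\frac1{g_j}\Big)+\Im m\sum_j\bar v_j(Sv)_j\ge c|v|^2 .
\]
The left side is at most $C|v||r|$. Hence $|v|\le C|r|$, and $|v|^2\le C|r|$ as well.
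\end{proof}

\begin{lemma}\label{l:loc}
For all $z\in\mathcal D$ and $p\ge1$ we have $\|v(z)\|_p\le C_p/(N\Im z)$.
\end{lemma}
\begin{proof}
We may assume that $p$ is an integer. Put $\varepsilon=1/(N\Im z)$. Apply
(\ref{id1}) with $F=\bar r_j|r|^{2p-2}$ and sum over $j$. This $F$ is a polynomial
in the variables $g_l(z)$ and $g_l(\bar z)$, with partial derivatives bounded by
$C_p|r|^{2p-2}(1+|g|)$. By (\ref{ward}) with $q=3$, each of these variables
satisfies $W^{-2}|Dg_l[P_kG(z)P_j]|\le C\varepsilon^2|g|$. With the first inequality
of Lemma~\ref{l:stab} we obtain
\[
\E|r|^{2p}\le C_p\varepsilon^2\,\E\{|r|^{2p-2}(1+|g|)|g|\}
\le C_p\varepsilon^2\,\E\{|r|^{2p-2}(1+|r|)\}.
\]
H\"older's inequality gives $\|r\|_{2p}^2\le C_p\varepsilon^2(1+\|r\|_{2p})$, so
$\|r\|_{2p}\le C_p\max(\varepsilon,\varepsilon^2)$. Now use $|v|\le C|r|$ if
$\varepsilon\le1$, and $|v|\le C|r|^{1/2}$ if $\varepsilon>1$.
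\end{proof}

We restate this in the variables (\ref{sN}), using
$\kappa\Tr AQ=n^{-1}\sum_jA_jg_j$. For $\zeta$ in any compact subset of $\C_+$,
for $\nu\ge1$, and for all large $W$,
\begin{equation}\label{micro}
\|s_N(\zeta)-i\|_p\le\frac{C_p}{\Im\zeta},\qquad
\|\Tr A^{(\nu)}Q(\zeta)\|_p\le\frac{C_p}{\Im\zeta},
\end{equation}
with $C_p$ independent of the compact set. Complex conjugation gives the
corresponding bounds in $\C_-$. In particular,
$\|Q(\zeta)\|_{\HS}^2=\Im s_N(\zeta)/\Im\zeta$ stays bounded in every $L^p$ for fixed
$\zeta\notin\R$.

The next lemma is the weak form of QUE that we need.

\begin{lemma}\label{l:que}
Let $A=A^{(\nu)}$ with $\nu\ge1$, and let $\zeta,\omega\notin\R$. Then for large $W$
\[
\E\|Q(\zeta)AQ(\omega)\|_{\HS}^2\le C_{\zeta,\omega}N^{-1/3}.
\]
\end{lemma}
\begin{proof}
Take $z=\lambda_0+i\eta$ with $\eta=N^{-2/3}$, so that $N^{-2}\eta^{-3}=1$. Let
$u,w\in\{z,\bar z\}$ and let $L_j$ be as in Proposition~\ref{p:ibp}. By (\ref{id1})
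with $F=L_j$ and (\ref{ward}) with $q=4$,
\[
|\E\{r_k(u)L_j\}|\le CN^{-2}\eta^{-3}\,\E|g(z)|\le C .
\]
By Lemma~\ref{l:loc} and (\ref{ward}) with $q=2$,
\[
\E\{|v(u)|^2|L_j|\}\le C(N\eta)^{-2}\eta^{-1}=C .
\]
According to (\ref{lin}), $r=(mS-m^{-1})v+O(|v|^2)$ at the point $u$. The normal
matrix $mS-m^{-1}$ has a bounded inverse, because its eigenvalues have imaginary
parts $(\sigma_\mu+|m|^{-2})\Im m$. Therefore $\E\{v_k(u)L_j\}=O(1)$ for all $j,k$.

We may thus replace $g$ by $m$ in (\ref{id2}) with an error $O(1)$. This gives
\[
\big(m(w)S-m(z)^{-1}\big)\E L=O(1).
\]
Take the scalar product with the eigenvector $A$. Since
$|m(w)\sigma_\nu-m(z)^{-1}|\ge1-\sigma_1>0$, we find
$\E\Tr AG(z)AG(w)=O(N)$ for both values of $w$. For $G=G(z)$ we have
$GG^*=G^*G=(G-G^*)/2i\eta$, and so
\begin{equation}\label{meso}
\eta^4\,\E\|GAG\|_{\HS}^2
=\frac{\eta^2}2\Re\,\E\{\Tr AGAG^*-\Tr AGAG\}\le CN\eta^2=CN^{-1/3}.
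\end{equation}
Finally, $\eta G=KQ(iK)$ with $K=\kappa N\eta\ge1$, and for real $x$
\[
|x-\zeta|^{-1}\le C_\zeta|x-i|^{-1}\le C_\zeta K|x-iK|^{-1}.
\]
Hence, in an eigenbasis of $H$, each entry of $Q(\zeta)AQ(\omega)$ is bounded in
modulus by $C_{\zeta,\omega}$ times that of $\eta^2GAG$. The lemma follows from
(\ref{meso}).
\end{proof}

\begin{lemma}\label{l:err}
With $A,\zeta,\omega$ as in Lemma~\ref{l:que}, the quantities
$\Tr AQ(\zeta)AQ(\omega)^2$ and $\Tr AQ(\zeta)$ tend to zero in every $L^p$.
\end{lemma}
\begin{proof}
Both are bounded in every $L^p$, by (\ref{micro}) and the bound on $\|Q\|_{\HS}$.
So it is enough to prove convergence in $L^1$. For $B\in\{I,A\}$ and fixed
$\zeta_1,\zeta_2,\zeta_3\notin\R$, Lemma~\ref{l:que} and the Cauchy--Schwarz
inequality give
\begin{equation}\label{three}
\E\big|\Tr Q(\zeta_1)AQ(\zeta_2)BQ(\zeta_3)\big|
\le C\,\E\big\{\|Q(\zeta_1)AQ(\zeta_2)\|_{\HS}\|Q(\zeta_3)\|_{\HS}\big\}\to0 .
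\end{equation}
The case $B=A$ is the first claim. For the second, fix $T\ge|\zeta|$ and use the
partial fraction identity
\[
Q(\zeta)=\frac{iT+\zeta}{2iT}\,Q(iT)+\frac{iT-\zeta}{2iT}\,Q(-iT)
+(T^2+\zeta^2)\,Q(\zeta)Q(iT)Q(-iT).
\]
Multiply by $A$ and take the trace. Apply (\ref{micro}) to the first two terms, and
(\ref{three}) with $B=I$ to the third. We get
$\limsup_{W\to\infty}\E|\Tr AQ(\zeta)|\le C/T$, and $T$ is arbitrarily large.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}

We split the proof of (\ref{goal}) into two statements. The second one makes no
reference to matrices.

\begin{theorem}\label{thm:loop}
Every sequence $W\to\infty$ has a subsequence along which $s_N$ converges, in law
and with all mixed moments, to a random analytic function $s$ on $\C\setminus\R$
with the following properties. For $\zeta\in\C_+$ and $p\ge1$,
\begin{equation}\label{a}
s(\bar\zeta)=\overline{s(\zeta)},\qquad\Im s(\zeta)\ge0,\qquad
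\|s(\zeta)-i\|_p\le C_p/\Im\zeta .
\end{equation}
For $q\ge0$ and $\zeta,\omega_1,\dots,\omega_q\notin\R$,
\begin{equation}\label{loop}
\E\Big\{(s(\zeta)^2+1)\prod_{l=1}^qs(\omega_l)\Big\}
=-\sum_{l=1}^q\E\Big\{s[\zeta,\omega_l,\omega_l]\prod_{l'\ne l}s(\omega_{l'})\Big\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:ode}
Let a random analytic function $s$ on $\C\setminus\R$ satisfy (\ref{a}), and
(\ref{loop}) for $q=0,1,2$. Then for $\zeta,\omega\in\C_+$
\[
\E s(\zeta)=i,\qquad \E\{s(\zeta)s(\omega)\}=-1,\qquad
\E\{s(\zeta)s(\bar\omega)\}
=1+\frac{e^{2i(\zeta-\bar\omega)}-1}{(\zeta-\bar\omega)^2}.
\]
\end{theorem}

These values do not depend on the subsequence. Since
$\Im a\,\Im b=\frac12\Re(a\bar b-ab)$, the two theorems imply (\ref{goal}), and with
it Theorem~\ref{thm:1}.

\subsection{Proof of Theorem \ref{thm:loop}}

By (\ref{micro}) and the mean value inequality, the supremum of $|s_N|$ over any
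compact subset of $\C\setminus\R$ is bounded in every $L^p$. By Montel's theorem the
laws of $s_N$ are tight for locally uniform convergence, so a subsequence converges
in law. The same bounds give uniform integrability. Hence the expectations of all
polynomials in values and divided differences converge, and (\ref{a}) holds in the
limit.

To obtain (\ref{loop}), we average (\ref{id1}) over $j$ at
$z=\lambda_0+\zeta/\kappa N$. By (\ref{Sdec}) and $\kappa^2=1-\lambda_0^2/4$,
\begin{align*}
\frac1n\sum_jr_j(z)&=\kappa^2\big(s_N(\zeta)^2+1\big)+\frac\zeta N\Tr Q(\zeta)
+\kappa^2\sum_{\nu\ge1}\sigma_\nu\big(\Tr A^{(\nu)}Q(\zeta)\big)^2,\\
\frac1{nW^2}\sum_{j,k}S_{jk}P_kG(z)P_j
&=\frac\kappa N\sum_{\nu\ge0}\sigma_\nu A^{(\nu)}Q(\zeta)A^{(\nu)} .
\end{align*}
By (\ref{micro}) and Lemma~\ref{l:err}, the last two terms of the first line tend to
zero in every $L^p$. Take $F=\prod_ls_N(\omega_l)$ and note that
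$Ds_N(\omega)[Y]=-\kappa N\Tr YQ(\omega)^2$. After division by $\kappa^2$ we get
\begin{multline*}
\E\{(s_N(\zeta)^2+1)F\}\\
=-\sum_{l=1}^q\sum_{\nu\ge0}\sigma_\nu\,
\E\Big\{\Tr\big(A^{(\nu)}Q(\zeta)A^{(\nu)}Q(\omega_l)^2\big)
\prod_{l'\ne l}s_N(\omega_{l'})\Big\}+o(1).
\end{multline*}
The terms with $\nu\ge1$ tend to zero by Lemma~\ref{l:err}. For $\nu=0$ the trace is
$\Tr Q(\zeta)Q(\omega_l)^2=s_N[\zeta,\omega_l,\omega_l]$. This proves (\ref{loop}).
\qed

\subsection{Proof of Theorem \ref{thm:ode}}

By (\ref{a}) and Cauchy's formula, the suprema of $s$ and its derivatives over
compact sets have all moments. So we may differentiate under the expectation. The
case $q=0$ of (\ref{loop}) reads
\begin{equation}\label{q0}
\E\,s(\zeta)^2=-1,\qquad\zeta\notin\R .
\end{equation}

\textit{Step 1. Translation invariance.} For $T\ge1$ put $X_T=iT(s(iT)^2+1)$. By
(\ref{a}), $\|X_T\|_2\le T\|s(iT)-i\|_4\|s(iT)+i\|_4\le C$. Let $X$ be a weak limit
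of $X_T$ in $L^2$ along a sequence $T\to\infty$. Since
\[
s[\zeta,\omega,\omega]=\frac{s(\zeta)-s(\omega)}{(\zeta-\omega)^2}
-\frac{s'(\omega)}{\zeta-\omega},
\]
we have $-iT\,s[iT,\omega,\omega]\to s'(\omega)$ in $L^2$. Therefore (\ref{loop}) at
$\zeta=iT$, multiplied by $iT$, gives in the limit
\begin{equation}\label{shift}
\E\Big\{X\prod_{l=1}^qs(\omega_l)\Big\}
=\sum_{l=1}^q\partial_{\omega_l}\,\E\prod_{l'=1}^qs(\omega_{l'}),\qquad q=0,1,2 .
\end{equation}
In particular $\E X=0$, and $\E\{Xs(\omega)^2\}=\frac d{d\omega}\E s(\omega)^2=0$ by
(\ref{q0}). Taking $\omega=-iT$, we see that $\E\{X\overline{X_T}\}=0$ for every $T$.
Hence $\E|X|^2=0$, and the right side of (\ref{shift}) vanishes.

Thus $\E s(\zeta)$ and $\E\{s(\zeta)s(\omega)\}$ do not change under a common complex
shift of the arguments that keeps each in its half-plane. If $\zeta,\omega\in\C_+$,
we shift them to $i\infty$ and obtain the first two formulas of the theorem from
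(\ref{a}). If $\zeta\in\C_+$ and $\omega\in\C_-$, we obtain
\[
\E\{s(\zeta)s(\omega)\}=f(\zeta-\omega),\qquad
f(\theta):=\E\{s(\theta/2)s(-\theta/2)\}.
\]
The function $f$ is analytic in $\C_+$, and by (\ref{a})
\begin{equation}\label{finf}
f(\theta)=1+O(1/\Im\theta),\qquad\Im\theta\ge1 .
\end{equation}

\textit{Step 2. The differential equation.} Let $\zeta,u\in\C_+$ and
$\omega\in\C_-$. By Step 1, the case $q=2$ of (\ref{loop}) becomes
\begin{multline}\label{q2}
\E\{s(\zeta)^2s(u)s(\omega)\}\\
=-f(u-\omega)-f[\zeta-\omega,u-\omega,u-\omega]
+\partial_\omega\frac{1+f(u-\omega)}{\zeta-\omega}.
\end{multline}
Apply $\partial_\zeta-2\partial_u$ and set $u=\zeta$. This annihilates
$s(\zeta)^2s(u)$, and hence the left side. Write $\theta=\zeta-\omega$. At $u=\zeta$
the divided difference in (\ref{q2}) has $\zeta$-derivative $f'''(\theta)/6$ and
$u$-derivative $f'''(\theta)/3$. Since $\partial_\omega=-d/d\theta$ on functions of
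$\theta$, we are left with
\[
0=2f'+\frac12f'''+\Big(\frac{1+f}{\theta^2}+\frac{2f'}\theta\Big)' .
\]
Integrate once. By (\ref{finf}) and Cauchy's estimates, $f\to1$ and $f',f''\to0$ as
$\theta\to i\infty$. This fixes the constant of integration:
\[
2(f-1)+\frac12f''+\frac{1+f}{\theta^2}+\frac{2f'}\theta=0 .
\]
Multiply by $2\theta^2$ and put $h=\theta^2(f-1)$. The equation becomes
$h''+4h+4=0$, so
\[
h(\theta)=-1+c_+e^{2i\theta}+c_-e^{-2i\theta}.
\]

\textit{Step 3. The constants.} By (\ref{finf}), $h(iy)=O(y)$ as $y\to+\infty$.
Hence $c_-=0$. Now let $y\downarrow0$ and write $s=s(iy/2)$. We use
$|s|^2=\Re(s^2)+2(\Im s)^2$ and (\ref{q0}), then the Cauchy--Schwarz inequality, and
finally $\E\,\Im s=1$ and (\ref{a}):
\[
0\le f(iy)=\E|s|^2=-1+2\,\E(\Im s)^2
\le2\,(\E\,\Im s)^{1/2}(\E|s|^3)^{1/2}=O(y^{-3/2}).
\]
Therefore $h(iy)\to0$, and $c_+=1$. Thus $f(\theta)=1+(e^{2i\theta}-1)/\theta^2$,
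which is the third formula of the theorem. \qed

\section{Appendix}

We show that (\ref{goal}) implies Theorem~\ref{thm:1}. For $\zeta\in\C_+$ let
$\Pi_\zeta(x)=\Im(x-\zeta)^{-1}$. Consider the positive measures on $\R^2$
\[
\mu_N=\E\sum_{a,b}\delta_{(x_a,x_b)},\qquad
\mu=\frac1{\pi^2}\Big(1+\pi\delta(x-y)-\frac{\sin^2(x-y)}{(x-y)^2}\Big)dx\,dy .
\]
The second expectation in (\ref{goal}) equals
$\int\Pi_\zeta(x)\Pi_\omega(y)\,d\mu_N$. We compute the same integral for $\mu$.
With $\theta=\zeta-\bar\omega$ we have
$\int\Pi_\zeta(y+t)\Pi_\omega(y)\,dy=\pi\Pi_\theta(t)$. The entire function
$(e^{2it}-1-2it)/2t^2$ is bounded in $\C_+$, and its real part on $\R$ is
$-\sin^2t/t^2$. Poisson's formula therefore gives
\begin{align*}
\int\Pi_\zeta(x)\Pi_\omega(y)\,d\mu
&=1+\Pi_\theta(0)-\frac1\pi\int\Pi_\theta(t)\frac{\sin^2t}{t^2}\,dt\\
&=1+\Re\frac i\theta+\Re\frac{e^{2i\theta}-1-2i\theta}{2\theta^2}
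=1+\Re\frac{e^{2i\theta}-1}{2\theta^2}.
\end{align*}
This is the second limit in (\ref{goal}).

The Cayley transform identifies $\hat\R=\R\cup\{\infty\}$ with the unit circle, and
the functions $\Pi_\zeta/\Pi_i$ with the Poisson kernels of the disc. A measure on
the circle is determined by its Poisson integral, so these functions span a dense
subspace of $C(\hat\R)$. Their tensor products then span a dense subspace of
$C(\hat\R^2)$. The measures $\Pi_i(x)\Pi_i(y)\mu_N$ have bounded mass, and on that
subspace they converge to $\Pi_i(x)\Pi_i(y)\mu$. Hence they converge on all of
$C(\hat\R^2)$. In particular, $\int\varphi\,d\mu_N\to\int\varphi\,d\mu$ for every
$\varphi\in C_c(\R^2)$.

In the same way, the first limit in (\ref{goal}) gives
$\E\sum_a\varphi(x_a,x_a)\to\pi^{-1}\int\varphi(x,x)\,dx$. Subtracting, we obtain
\[
\E\sum_{a\ne b}\varphi(x_a,x_b)\to
\frac1{\pi^2}\int_{\R^2}\varphi(x,y)\Big(1-\frac{\sin^2(x-y)}{(x-y)^2}\Big)dx\,dy .
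\]
The substitution $x=\pi\xi_1$, $y=\pi\xi_2$ turns this into Theorem~\ref{thm:1}.

\end{document}
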